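\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\sr}{sr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cr}{C^\ast_r}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{PropositionC}{Proposition C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem*{CorollaryE}{Corollary E}
\newtheorem{theorem}{Theorem}[section]
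\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Normal subgroups and stable rank]{Normal subgroups and stable rank for automorphism groups of graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E36; Secondary 20F36, 22D25, 46L80}

\begin{document}

\begin{abstract}
We list all virtually solvable normal subgroups in the automorphism group of a right-angled Artin group $A_\Gamma$. For a graph product $G_\Gamma$ of arbitrary groups we give a formula for the largest normal subgroup of $\Aut(G_\Gamma)$ without non-abelian free subgroups. If the vertex groups are finitely generated abelian, this subgroup is virtually $\Z^h$ for an explicit $h$, and we prove that it governs the stable rank of $\Cr(\Aut(G_\Gamma))$. The stable rank is $1$ for $h=0$ and $2$ for $h\geq2$, and for $h=1$ a single $K_1$-group decides between these values. In particular, $\Cr(\Aut(A_\Gamma))$ has stable rank one if $A_\Gamma$ is abelian or centerless, and stable rank two otherwise. We also prove a conjecture of M\"oller and Varghese on automatic continuity.
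\end{abstract}

\maketitle

\section{Introduction}

A group with many free subgroups may still have small normal subgroups, and these are often responsible when a rigidity property fails. Call a group \emph{full-sized} if it contains the free group $F_2$. Every group $G$ has a largest non full-sized normal subgroup, which we call its \emph{radical} $\Rad(G)$. M\"oller and Varghese \cite{MV} computed the radical of the automorphism group of a right-angled Artin group, and they drew consequences for automatic continuity and for reduced group $C^\ast$-algebras. We sharpen their theorem to a complete classification and extend the computation of the radical to all graph products. In both applications we replace their sufficient conditions by exact answers.

Throughout, $\Gamma$ is a finite simplicial graph, $G_\Gamma$ is a graph product of non-trivial groups over $\Gamma$, and $A_\Gamma$ is the right-angled Artin group. The vertices which are adjacent to all other vertices span a clique $\Delta$.

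\subsection{Normal subgroups in automorphism groups of right-angled Artin groups}
Put $\Lambda=\Gamma-\Delta$, $n=|V(\Delta)|$ and $m=|V(\Lambda)|$, so that $A_\Gamma=\Z^n\times A_\Lambda$. Let $X=\Hom(A_\Lambda,\Z)$, with the basis $(e_w)$ dual to the vertices of $\Lambda$, and let $M=\Z^n\otimes X$. Then
\[
\Aut(A_\Gamma)=M\rtimes\big(\GL_n(\Z)\times\Aut(A_\Lambda)\big).
\]
By \cite[Prop.~A, Thm.~B]{MV} the radical of this group is $M\rtimes\langle\iota\rangle$, where $\iota=-I\in\GL_n(\Z)$. It has order at most two if $nm=0$. For $nm\neq0$ we determine which of its subgroups are normal in $\Aut(A_\Gamma)$.

For distinct vertices of $\Lambda$ write $w\leq u$ if $lk(w)\subseteq st(u)$. A \emph{weighted code} on $\Lambda$ consists of a function $d\colon V(\Lambda)\to\Z_{\geq0}$, with support $S$, and a subspace $\mathcal C\subseteq\mathbb F_2^S$ such that
\begin{itemize}
\item $d$ and $\mathcal C$ are invariant under the automorphisms of the graph $\Lambda$;
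\item no coordinate vanishes identically on $\mathcal C$;
\item if $w\leq u$ and $u\in S$, then $w\in S$, $d_w$ divides $d_u$, and $(d_u/d_w)e_w \bmod 2$ lies in $\mathcal C$.
\end{itemize}
It defines the subgroup
\[
L(d,\mathcal C)=\Big\{\sum_{w\in S}d_wy_we_w \;\Big|\; y\in\Z^S,\ y\bmod 2\in\mathcal C\Big\}\subseteq X.
\]

\begin{TheoremA}
Let $n,m\geq1$. The following is a list, without repetitions, of all non full-sized normal subgroups of $\Aut(A_\Gamma)$.
\begin{enumerate}
\item The groups $\Z^n\otimes L(d,\mathcal C)\cong\Z^{n|S|}$, where $(d,\mathcal C)$ is a weighted code on $\Lambda$.
\item The groups $\langle\Z^n\otimes L,\,x\iota\rangle\cong\Z^{nm}\rtimes\Z/2\Z$, where $L=L(d,\mathcal C)$ contains $2X$. Here $x=0$ if $n\geq2$. If $n=1$, then $x$ runs through representatives of the $\Aut(A_\Lambda)$-fixed elements of $X/L$.
\end{enumerate}
\end{TheoremA}

For example, the list for $\Z^n\times F_m$ with $m\geq2$ consists of the groups $dM$ for $d\geq0$, together with $M\rtimes\langle\iota\rangle$ and $2M\rtimes\langle\iota\rangle$. Theorem A replaces the bounds $n\leq l\leq nm$ for the rank $l$ in \cite[Thm.~B, Prop.~5.1]{MV} by the exact values. It also shows that for $n,m\geq1$ there is no minimal non-trivial subgroup of this kind.

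\subsection{Normal subgroups in automorphism groups of graph products}
Let $D=\Z/2\Z*\Z/2\Z$. The finest join decomposition of $\Gamma$ gives
\begin{equation}\label{decomp}
G_\Gamma=G_\Delta\times D^k\times B,\qquad B=B_1\times\dots\times B_r,
\end{equation}
where each $B_j\ncong D$ is a graph product over a graph which has at least two vertices and is not a join. It is shown in \cite[Prop.~E]{MV} that for $k=0$ the radical of $\Aut(G_\Gamma)$ is trivial if $\Delta$ is empty, and finite if all vertex groups are finite. The general statement is as follows.

\begin{TheoremB}
Let $G_\Gamma$ be a graph product of arbitrary groups, decomposed as in \eqref{decomp}.
\begin{enumerate}
\item We have $\Rad(\Aut(G_\Gamma))=\Hom(B,Z(G_\Delta))\rtimes\Rad(\Aut(G_\Delta\times D^k))$.
\item Suppose that the vertex groups are finitely generated and that $G_\Delta=\Z^n\times T$ with $T$ finite abelian. Let $m$ be the rank of $\Hom(B,\Z)$. Then $\Rad(\Aut(G_\Gamma))$ is the kernel of the natural epimorphism onto $\PGL_n(\Z)\times\Aut(B)$, and it is virtually free abelian of rank
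\[
h=nm+k.
\]
\end{enumerate}
\end{TheoremB}

Here $\PGL_n(\Z)$ is trivial for $n\leq 1$.

\subsection{Automatic continuity}
Let $G$ be a discrete group whose torsion subgroups are finite and which contains neither $\mathbb Q$ nor the $p$-adic integers for any prime $p$. If $G$ has no non-trivial finite normal subgroup, then all epimorphisms from locally compact Hausdorff groups onto $G$ are continuous \cite{KMV}. The converse is \cite[Conj.~8.6]{MV}. It holds for every group.

\begin{PropositionC}
Every discrete group with a non-trivial finite normal subgroup is the image of a locally compact Hausdorff group under a discontinuous homomorphism.
\end{PropositionC}

In particular, the absence of non-trivial finite normal subgroups in \cite[Cor.~I]{MV} is also necessary.

\subsection{The stable rank of the reduced group C*-algebra}
The \emph{stable rank} $\sr(A)$ of a unital $C^\ast$-algebra $A$ is the least $p$ for which the left invertible columns are dense in $M_{p,1}(A)$, see \cite{Rieffel}. Using \cite{Genevois,GO}, it was shown in \cite[Cor.~J]{MV} that $\Cr(\Aut(A_\Gamma))$ has stable rank one if $\Gamma$ has at least two vertices and is not a join. The case of a clique was left as a question. Since then, work of Ozawa \cite{Ozawa}, Flores--Klisse--\'O Cobhthaigh--Pagliero \cite{FKOP}, Vigdorovich \cite{Vig} and Bell \cite{Bell} on selfless $C^\ast$-algebras has established stable rank one for many more groups, including $\GL_n(\Z)$.

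These results concern groups with finite amenable radical. If $h>0$, the algebra $\Cr(\Aut(G_\Gamma))$ has infinitely many ideals and they do not apply. Most of this article is devoted to that case.

\begin{TheoremD}
Let $G_\Gamma$ be a graph product of finitely generated abelian groups, let $\cA=\Aut(G_\Gamma)$, and let $h$ be as in Theorem B.
\begin{enumerate}
\item If $h=0$, then $\sr(\Cr(\cA))=1$.
\item If $h\geq2$, then $\sr(\Cr(\cA))=2$.
\item If $h=1$, let $\langle z\rangle$ be any infinite cyclic normal subgroup of $\cA$ and let $\cA^+$ be its centralizer. Then $\sr(\Cr(\cA))=1$ if $K_1(\Cr(\cA^+/\langle z\rangle))=0$, and $\sr(\Cr(\cA))=2$ otherwise.
\end{enumerate}
\end{TheoremD}

Part (i) follows quickly from the work just cited, and our contribution lies in (ii) and (iii). Both alternatives in (iii) occur, and we do not know how to read them off the graph. For a right-angled Artin group we have $k=0$ and $m\neq1$, so that $h\neq1$.

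\begin{CorollaryE}
For every finite simplicial graph $\Gamma$,
\[
\sr\big(\Cr(\Aut(A_\Gamma))\big)=\begin{cases}1&\text{if $A_\Gamma$ is abelian or centerless,}\\ 2&\text{otherwise.}\end{cases}
\]
\end{CorollaryE}

For comparison, the subalgebra $C^\ast(M)\cong C(\T^{nm})$ has stable rank $\lfloor nm/2\rfloor+1$.

\subsection*{Structure of the proof of Theorem D}
For the upper bound we perturb a column of length two by elements which behave like free circular variables over the algebra of a normal subgroup. Their construction is Ozawa's \cite{Ozawa}, carried out relative to that subgroup. We claim no novelty for this kind of freeness; see \cite{GJKPR,GR} for operator-valued selflessness and its relation to regularity. The perturbation succeeds if every non-zero quotient of the algebra has a trace (Theorem \ref{general}), and we deduce this from the action of $\cA$ on the torus dual to its radical. For the lower bound we find $K_1$-classes of a quotient which do not lift. This is a standard obstruction, used for lamplighter groups in \cite{FPV}. In the main case our classes come from the centralizer of a torsion element in a congruence quotient of $\cA$.

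\subsection*{Structure of the paper}
Sections 2, 3 and 4 contain the proofs of Theorem B, Theorem A and Proposition C. In Section 5 we establish a ping-pong property of $\cA/\Rad(\cA)$. The two bounds for the stable rank are proved in Sections 6 and 7, and Section 8 completes the proof of Theorem D.

\section{The radical of an automorphism group}

We first compute the radical of the automorphism group of a direct product and deduce Theorem B. Then we fix the notation for abelian vertex groups.

The class of non full-sized groups is closed under subgroups, quotients, extensions and directed unions. Hence $\Rad(G)$ exists and is characteristic. Moreover $\Rad(G/\Rad(G))=1$, the radical of a direct product is the product of the radicals, and $\Rad(N)=N\cap\Rad(G)$ for $N\trianglelefteq G$. Put
\[
\mathcal K(G)=\ker\big(\Aut(G)\to\Aut(G/\Rad(G))\big).
\]
The next lemma uses the argument of \cite[Lemma 2.13]{MV}.

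\begin{lemma}\label{kernel}
For every group $G$ we have $\Rad(\Aut(G))=\Rad(\mathcal K(G))$. In particular, $\Rad(G)=1$ implies $\Rad(\Aut(G))=1$.
\end{lemma}
\begin{proof}
The group $\bar G=G/\Rad(G)$ is centerless. The image $N$ of $\Rad(\Aut(G))$ in $\Aut(\bar G)$ is non full-sized. It is normalized by $\Inn(\bar G)\cong\bar G$, because inner automorphisms lift. Thus $N\cap\Inn(\bar G)=1$, and so $N$ commutes with $\Inn(\bar G)$. As $\bar G$ is centerless, $N=1$. Therefore $\Rad(\Aut(G))$ lies in the normal subgroup $\mathcal K(G)$.
\end{proof}

\begin{proposition}\label{product}
Let $E$ and $B$ be groups with $\Rad(B)=1$. Then
\[
\Rad(\Aut(E\times B))=\Hom(B,Z(E))\rtimes\Rad(\Aut(E)),
\]
where $(f,\alpha)$ acts by $(e,b)\mapsto(\alpha(e)f(b),b)$.
\end{proposition}
\begin{proof}
The radical of $E\times B$ is $\Rad(E)$. So an element $\varphi\in\mathcal K(E\times B)$ satisfies $\varphi(E)=E$, restricts to an element of $\mathcal K(E)$, and maps $b\in B$ to $f(b)b$ with $f(b)\in E$. Since $\varphi(b)$ commutes with $\varphi(E)$, we get $f\in\Hom(B,Z(E))$. Conversely, all such pairs give elements of $\mathcal K(E\times B)$, because $Z(E)\subseteq\Rad(E)$. Hence $\mathcal K(E\times B)=\Hom(B,Z(E))\rtimes\mathcal K(E)$. The first factor is abelian, so the radical of this group is the preimage of $\Rad(\mathcal K(E))$. Now apply Lemma \ref{kernel} to $E\times B$ and to $E$.
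\end{proof}

We use the following special case of a theorem of Genevois.

\begin{theorem}[{\cite[Thm.~1.1]{Genevois}}]\label{gen}
Let $G_1,\dots,G_s$ be graph products of cyclic groups of infinite or prime power order, over graphs which have at least two vertices and are not joins. Every automorphism of $G_1\times\dots\times G_s$ permutes the factors, and $\Aut(G_j)$ is acylindrically hyperbolic unless $G_j\cong D$.
\end{theorem}

Since $\Aut(D)\cong\Z\rtimes\{\pm1\}$, we obtain $\Aut(D^k)=\Z^k\rtimes W_k$, where $W_k$ is the group of signed permutation matrices.

\begin{proof}[Proof of Theorem B]
By \cite[Prop.~2.8]{MV} each $B_j$ has trivial radical. Thus $\Rad(B)=1$, and (i) is Proposition \ref{product} for $E=G_\Delta\times D^k$.

In (ii), the torsion subgroup $T$ of the center is a finite characteristic direct factor of the finitely generated group $G_\Gamma$. So $\Aut(G_\Gamma)\to\Aut(\Z^n\times D^k\times B)$ is surjective, with finite kernel $F$. The center of $\Z^n\times D^k\times B$ is $\Z^n$. In $D^k\times B$ both factors are characteristic, being the radical and its centralizer. As $\Hom(D^k,\Z^n)=0$, we obtain
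\begin{equation}\label{structure}
\Aut(G_\Gamma)/F=V\rtimes H,\qquad V=\Z^k\oplus M,\qquad H=W_k\times\GL_n(\Z)\times\Aut(B),
\end{equation}
where $M=\Z^n\otimes X$ and $X=\Hom(B,\Z)\cong\Z^m$. The kernel of the projection to $\PGL_n(\Z)\times\Aut(B)$ is therefore virtually $\Z^h$. It is the radical, because $\Rad(\Aut(B))=1$ by Lemma \ref{kernel} and $\Rad(\GL_n(\Z))=\{\pm I\}$, see \cite[Lemma 2.16]{MV}.
\end{proof}

From Section 5 on, the vertex groups are finitely generated abelian. We keep the notation \eqref{structure} and write
\[
\cA=\Aut(G_\Gamma),\qquad R=\Rad(\cA),\qquad Q=\cA/R=\PGL_n(\Z)\times\Aut(B).
\]
We also fix a subgroup $V_0\cong\Z^h$ of finite index in $R$ which is normal in $\cA$ and maps isomorphically onto $qV$ for some $q\geq1$.

After replacing vertices by cliques, we may assume that each vertex group is cyclic of infinite or prime power order. By \cite{CG}, the group $\Aut(B)$ is then generated by graph automorphisms, automorphisms of vertex groups, partial conjugations and transvections $w\mapsto wu^j$, where $j=1$ if $w$ has infinite order. Give $X$ the basis dual to the vertices of infinite order. A transvection between two such vertices acts on $X$ as an elementary matrix, and every other generator acts as a signed permutation matrix.

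\section{Proof of Theorem A}

We start with the invariant subgroups of $X=\Hom(A_\Lambda,\Z)$.

\begin{lemma}\label{codes}
The map $(d,\mathcal C)\mapsto L(d,\mathcal C)$ is a bijection from the weighted codes on $\Lambda$ to the $\Aut(A_\Lambda)$-invariant subgroups of $X$.
\end{lemma}
\begin{proof}
Partial conjugations act trivially on $X$, and the inversion of $w$ acts by $x\mapsto x-2x_we_w$. The transvection $w\mapsto wu$ exists exactly when $w\leq u$, and it acts by $x\mapsto x-x_ue_w$. So a subgroup $L$ is invariant if and only if it is invariant under graph automorphisms and every $x\in L$ satisfies
\[
2x_we_w\in L\ \text{ for all }w,\qquad x_ue_w\in L\ \text{ for all }w\leq u.
\]
Let $d_w\geq0$ generate the projection of $L$ to the coordinate $w$. The first condition says that $\bigoplus 2d_w\Z e_w\subseteq L\subseteq\bigoplus d_w\Z e_w$. Equivalently, $L$ is given by the formula for $L(d,\mathcal C)$, with a unique subspace $\mathcal C$ on which no coordinate vanishes identically. The second condition says that $d_ue_w\in L$ whenever $w\leq u$, which is the third axiom of a weighted code. By uniqueness, $L$ is invariant under graph automorphisms if and only if $d$ and $\mathcal C$ are.
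\end{proof}

\begin{proof}[Proof of Theorem A]
We have to find the subgroups $N$ of the radical $M\rtimes\langle\iota\rangle$ which are normal in $M\rtimes H$, where $H=\GL_n(\Z)\times\Aut(A_\Lambda)$. The additive span of $\GL_n(\Z)$ contains all matrix units. Hence the $H$-invariant subgroups of $M$ are the groups $\Z^n\otimes L$ with $L\subseteq X$ invariant under $\Aut(A_\Lambda)$. By Lemma \ref{codes}, the normal subgroups contained in $M$ are those in (i).

Any other $N$ has the form $N_0\cup N_0x\iota$ with $N_0=N\cap M=\Z^n\otimes L$ and a unique class $x\in M/N_0$. Every set of this form is a subgroup, since $x\iota$ is an involution which inverts $M$. Conjugating $x\iota$ by $y\in M$ gives $(x+2y)\iota$, and conjugating by $g\in H$ gives $(gx)\iota$. So $N$ is normal if and only if $2X\subseteq L$ and $x$ is fixed by $H$ in $\Z^n\otimes(X/L)$. For $n\geq2$, only $0$ is fixed by all elementary matrices. For $n=1$ the group $\GL_1(\Z)$ acts trivially on $X/L$. This gives (ii).
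\end{proof}

\section{Automatic continuity}

For a finite group $N$, the limit along a free ultrafilter is a well-known discontinuous epimorphism $N^{\mathbb N}\to N$. We only add the observation that it is equivariant.

\begin{proof}[Proof of Proposition C]
Let $1\neq N\trianglelefteq G$ be finite and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The discrete group $G$ acts on the compact group $N^{\mathbb N}$ by conjugation in every coordinate, and $N^{\mathbb N}\rtimes G$ is a locally compact Hausdorff group. The homomorphism $\lim_{\mathcal U}\colon N^{\mathbb N}\to N$ is $G$-equivariant. Thus $(x,g)\mapsto(\lim_{\mathcal U}x)g$ is an epimorphism $N^{\mathbb N}\rtimes G\to G$. Its restriction to $N^{\mathbb N}$ is non-trivial, but is trivial on the dense subgroup of finitely supported sequences. So it is discontinuous.
\end{proof}

\section{Ping-pong pairs}

In this section we verify a relative form of Ozawa's property $\mathrm P_{\mathrm{PHP}}$ \cite{Ozawa} for $\cA/R$ and record two consequences. Versions relative to a subgroup also appear in \cite{FKOP}.

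\begin{definition}\label{pp}
Let $K$ be a subgroup of a group $P$. We call $(P,K)$ a \emph{ping-pong pair} if there is $\kappa\geq1$ such that for every finite $\Sigma\subseteq P$ and every $N\geq1$ there are $t_1,\dots,t_N\in K$ of infinite order and subsets $U_i^\pm\subseteq P$ with the following properties.
\begin{enumerate}
\item[(P1)] The sets $fU_i^\epsilon$, for $f\in\Sigma$, $1\leq i\leq N$ and $\epsilon=\pm$, are pairwise disjoint.
\item[(P2)] $U_i^+\cap t_iU_i^-=\varnothing$ for all $i$.
\item[(P3)] For each $g\in P$ and each sign, $t_i^{\pm1}g\in U_i^\pm$ for all but at most $\kappa$ indices $i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pair}
If $Q\neq1$ and $K$ has finite index in $\PGL_n(\Z)\times\Inn(B)$, then $(Q,K)$ is a ping-pong pair.
\end{proposition}
\begin{proof}
Identify isomorphic factors $B_j$ with each other. By Theorem \ref{gen} and \cite{Osin}, the group $\Aut(B_j)$ acts acylindrically and non-elementarily on a hyperbolic Cayley graph $Y_j$, which we choose to be the same for identified factors. Then $Q$ acts on the Hausdorff space
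\[
\Omega=\mathbb P^{n-1}(\R)\times\partial Y_1\times\dots\times\partial Y_r,
\]
where the first factor is omitted if $n\leq1$. Given $\Sigma$ and $N$, we choose elements $\gamma_i=(\gamma_{i0},\dots,\gamma_{ir})$ of $\PGL_n(\Z)\times\Inn(B)$ for $1\leq i\leq N$.

For $n\geq2$ let $\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus I_{n-2}$. Let $p^\pm$ be the attracting point of $\gamma^{\pm1}$ in projective space, and let $\Pi^\pm\ni p^\pm$ be the invariant hyperplane complementary to $p^\mp$. We put $\gamma_{i0}=g_i\gamma g_i^{-1}$, with $g_i\in\SL_n(\Z)$ chosen as follows. The points $fg_ip^\epsilon$, with $f$ in the projection of $\Sigma$ to $\PGL_n(\Z)$, are pairwise distinct, and for each sign no $n$ of the hyperplanes $g_i\Pi^\pm$ have a common point. These are finitely many non-empty Zariski open conditions on $(g_i)$, so they can be met in $\SL_n(\Z)^N$.

The group $\Aut(B_j)$ has no non-trivial finite normal subgroup by Lemma \ref{kernel}. Its infinite normal subgroup $\Inn(B_j)$ acts non-elementarily \cite[Lemma 7.1]{Osin}. The largest finite subgroup normalized by $\Inn(B_j)$ is normal in $\Aut(B_j)$, hence trivial. Thus $\Inn(B_j)$ contains arbitrarily many pairwise non-commensurable loxodromic elements, each of which generates its maximal elementary subgroup in $\Aut(B_j)$; see \cite[Lemmas 5.5, 5.6]{Hull}. Such an element generates the stabilizer of each of its two endpoints, and all these endpoints lie in different orbits. We choose the $\gamma_{ij}$ among them, using different elements for different pairs $(i,j)$, also in identified factors. Discarding a bounded number of candidates, we arrange that no $\langle\gamma_{ij}\rangle$ contains a non-trivial coordinate of an element of $\Sigma^{-1}\Sigma$.

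Let $p_i^\pm\in\Omega$ be the attracting point of $\gamma_i^{\pm1}$. By construction the points $fp_i^\epsilon$ with $f\in\Sigma$ are pairwise distinct. Choose neighborhoods $O_i^\epsilon$ of $p_i^\epsilon$ such that the sets $fO_i^\epsilon$ are pairwise disjoint. Let $J_i^\pm$ be the set of points of $\Omega$ whose projective coordinate lies in a small neighborhood of $g_i\Pi^\pm$, or whose coordinate in some $\partial Y_j$ lies in a small neighborhood of that of $p_i^\pm$. For each sign, we may assume that no point lies in more than $\kappa=n+r$ of these sets.

The powers of $\gamma_i^{\pm1}$ converge to $p_i^\pm$ uniformly outside $J_i^\mp$. So a suitable power $t_i\in K$ of $\gamma_i$ satisfies
\[
U_i^\pm:=t_i^{\pm1}(\Omega-J_i^\mp)\subseteq O_i^\pm\cap J_i^\pm.
\]
These subsets of $\Omega$ satisfy (P1)--(P3). Their preimages under an orbit map $Q\to\Omega$ are as required.
\end{proof}

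\begin{corollary}\label{srone}
If $G$ is $\cA$ with $h=0$, or one of $\cA/\langle z^2\rangle$ and $\cA^+/\langle z\rangle$ with $h=1$, then $\sr(\Cr(G))=1$.
\end{corollary}
\begin{proof}
If $Q=1$, then $G$ is finite. Otherwise Proposition \ref{pair} shows that $Q$ has property $\mathrm P_{\mathrm{PHP}}$, witnessed by the sets $C_i=U_i^+$ and $D_i=Q-t_iU_i^-$. By \cite{Ozawa}, this property implies that $\Cr(Q)$ is selfless. By \cite[Thm.~A]{Bell}, selflessness of the reduced $C^\ast$-algebra passes to subgroups of finite index, and it implies stable rank one for overgroups of finite index. The product of the level three congruence subgroup of $\GL_n(\Z)$ with $\Aut(B)$ is a subgroup of $\cA$ which meets $R$ trivially. So $G$ and $Q$ have isomorphic subgroups of finite index, and the claim follows.
\end{proof}

For a subgroup $C\subseteq G$ let $\E_C\colon\Cr(G)\to\Cr(C)$ be the canonical faithful conditional expectation. If $C$ is normal and $U\subseteq G/C$, let $[U]$ be the projection of $\ell^2(G)$ onto the functions supported on the preimage of $U$. The next lemma is Powers' averaging argument, compare \cite{BK}.

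\begin{lemma}\label{average}
Let $C\trianglelefteq G$, let $(G/C,K)$ be a ping-pong pair, and let $G'\subseteq G$ be a subgroup whose image in $G/C$ contains $K$. If $a\in\Cr(G)$ and $\E_C(a)=0$, then $0$ lies in the closed convex hull of the $G'$-conjugates of $a$. In particular, $\tau=\tau\circ\E_C$ for every tracial state $\tau$ on $\Cr(G)$.
\end{lemma}
\begin{proof}
We may assume that $a$ is finitely supported. Apply Definition \ref{pp} to a set $\Sigma$ containing $1$ and the image of the support, and lift the $t_i$ to $G'$. Put $a_i=t_i^{-1}at_i$ and $p_i=[t_i^{-1}U_i^+]$. Then $p_ia_ip_i=0$ by (P1), and $\sum(1-p_i)\leq\kappa$ by (P3). From $a_i=(1-p_i)a_i+p_ia_i(1-p_i)$ and the Cauchy--Schwarz inequality we get $\|\frac1N\sum a_i\|\leq2\|a\|\sqrt{\kappa/N}$.
\end{proof}

\section{The upper bound for the stable rank}

We prove a general criterion for stable rank at most two and then apply it to $\cA$.

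\begin{theorem}\label{general}
Let $G$ be a countable group and $C\trianglelefteq G$. Assume that
\begin{enumerate}
\item there is a ping-pong pair $(G/C,K)$ with $K$ contained in the image of the centralizer $Z_G(C)$, and
\item every proper closed ideal of $\Cr(G)$ is annihilated by a tracial state.
\end{enumerate}
Then $\sr(\Cr(G))\leq2$.
\end{theorem}

Two lemmas are needed. The first uses the ideas of Cuntz and Pedersen \cite{CP}.

\begin{lemma}\label{CP}
Let $x,v$ be positive elements of a unital $C^\ast$-algebra. Assume that $v$ lies in no proper ideal and that $\tau(x)<\tau(v)$ for all tracial states $\tau$. Then there are $b_1,\dots,b_p$ with $\sum b_ib_i^*\leq1$ and $\sum b_i^*vb_i\geq x$.
\end{lemma}
\begin{proof}
Write $v\to x$ if such elements exist. Taking products of the $b_i$ shows that this relation is transitive. Since $v$ lies in no proper ideal, $v\to\theta1$ for some $\theta>0$. Hence $v\to v_0:=(1-\eta)v+\eta\theta1$ for $0<\eta<1$. The trace space is compact, so for small $\eta$ we have $\tau(x)<\tau(v_0)$ for all $\tau$.

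The finite sums $s=\sum(w_j^*w_j-w_jw_j^*)$ form a real vector space. For one of them, $v_0+s-x$ is positive and invertible. Otherwise the Hahn--Banach theorem separates the affine space of all $v_0+s-x$ from the open cone of positive invertible elements, and this gives a tracial state with $\tau(v_0-x)\leq0$.

The elements $v_t=v_0+ts$, $0\leq t\leq1$, have a common positive scalar lower bound. Put $c=\sum w_jw_j^*$ and choose $\varepsilon=1/N$ with $\varepsilon c\leq v_t$ for all $t$. The elements
\[
b_0=v_t^{-1/2}(v_t-\varepsilon c)^{1/2},\qquad b_j=\varepsilon^{1/2}v_t^{-1/2}w_j
\]
satisfy $\sum b_jb_j^*=1$ and $\sum b_j^*v_tb_j=v_{t+\varepsilon}$. Thus $v\to v_0\to v_\varepsilon\to\dots\to v_1\geq x$.
\end{proof}

Now let $A=\Cr(G)$ and $\E=\E_C$. Let $\mathcal B$ be the algebra of bounded sequences of operators on $\ell^2(G)$ modulo null sequences. Let $A_\infty\subseteq\mathcal B$ be given by the sequences in $A$, and identify $A$ with the constant sequences.

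\begin{lemma}\label{circular}
Assume (i) of Theorem \ref{general}. For every $p$ there are $\ell_1,\dots,\ell_p,r_1,\dots,r_p\in\mathcal B$ such that $\ell_i+r_i^*\in A_\infty$ and
\[
\ell_i^*a\ell_j=r_i^*ar_j=\delta_{ij}\E(a)\qquad\text{for all }a\in A.
\]
\end{lemma}
\begin{proof}
Let $1\in\Sigma_1\subseteq\Sigma_2\subseteq\cdots$ be finite sets exhausting $G/C$. Apply Definition \ref{pp} to $\Sigma_N$ with $pN$ elements $t_{i\nu}$, where $i\leq p$ and $\nu\leq N$, and lift these to $Z_G(C)$. The $N$-th terms of our sequences are
\[
\ell_i=N^{-1/2}\sum_\nu[U_{i\nu}^+]\,t_{i\nu},\qquad r_i=N^{-1/2}\sum_\nu[U_{i\nu}^-]\,t_{i\nu}^{-1}.
\]
They commute with $C$. By (P1) we have $\ell_i^*g\ell_j=0$ if $g$ maps into $\Sigma_N$, unless $i=j$ and $g\in C$. By (P1) and (P3), $\ell_i^*\ell_i=N^{-1}\sum_\nu[t_{i\nu}^{-1}U_{i\nu}^+]$ lies between $1-\kappa/N$ and $1$. The same holds for the $r_i$. This proves the relations in $\mathcal B$ for $a\in G$, and hence for all $a\in A$.

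By (P2), the operators $e_\nu=1-[U_{i\nu}^+]-[t_{i\nu}U_{i\nu}^-]$ and $e'_\nu=t_{i\nu}^{-1}e_\nu t_{i\nu}$ are projections. By (P3), $\sum e_\nu\leq\kappa$ and $\sum e'_\nu\leq\kappa$. Therefore
\[
N^{-1/2}\sum_\nu t_{i\nu}-(\ell_i+r_i^*)=N^{-1/2}\sum_\nu e_\nu t_{i\nu}e'_\nu
\]
has norm at most $\kappa N^{-1/2}$. So $\ell_i+r_i^*\in A_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We approximate a finitely supported column $a\in M_{2,1}(A)$ by left invertible ones. Recall from Lemma \ref{average} that $\tau=\tau\circ\E$ for all tracial states $\tau$.

\emph{Step 1. We may assume that the spectral measure of $a^*a$ is not a point mass for any tracial state.}
Let $\Sigma\subseteq G/C$ be the image of the support of $a$. Choose $g\in G$ whose image has infinite order and lies outside $\Sigma^{-1}\Sigma$. For $\varepsilon>0$ and $f\in G$ put $b=\varepsilon(f+fg,0)^{\mathsf T}$, so that $b^*b=\varepsilon^2(2+g+g^{-1})$. If $f$ avoids finitely many cosets of $C$, then the supports of $a^*b$ and $b^*a$ miss $gC$. For every scalar $\delta$ we then have
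\[
\E\big(((a+b)^*(a+b)-\delta)g^{-1}\big)=\varepsilon^2.
\]
So $(a+b)^*(a+b)-\delta$ is non-zero in the GNS representation of every tracial state. We replace $a$ by $a+b$.

\emph{Step 2. Comparison of traces.}
Fix $\delta>0$. Choose a continuous function $\varphi\colon[0,\infty)\to[0,1]$ with $\varphi^{-1}(1)=[0,\delta]$, and let $\psi(t)=\max(0,1-t/\delta)$. Put
\[
x=\varphi(a^*a)\in A,\qquad y=\psi(aa^*)\in M_2(A),\qquad v=\E(y_{11}+y_{22}).
\]
Since $\psi-1$ vanishes at $0$, every tracial state $\tau$ satisfies $(\tau\otimes\mathrm{Tr})(y-1)=\tau(\psi(a^*a)-1)$. Hence
\[
\tau(v)=1+\tau(\psi(a^*a))\geq1\geq\tau(x).
\]
If both inequalities were equalities, the spectral measure of $a^*a$ would be concentrated at $\delta$. So $\tau(v)>\tau(x)$, and by compactness there is $\lambda>1$ with $\tau(v)>\lambda^2\tau(x)$ for all $\tau$. By (ii), $v$ lies in no proper ideal. Lemma \ref{CP} gives $b_1,\dots,b_p\in A$ with $\sum b_ib_i^*\leq1$ and $\sum b_i^*vb_i\geq\lambda^2x$.

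\emph{Step 3. The perturbation.}
Take $\ell_{si}$ and $r_{si}$, for $s=1,2$ and $i\leq p$, from Lemma \ref{circular}. Let $L$ and $L'$ be the columns with entries $L_s=\sum_i\ell_{si}b_i$ and $L'_s=\sum_ir_{si}^*b_i$. Then $c=L+L'$ lies in $M_{2,1}(A_\infty)$, and
\[
L^*yL=\sum_i b_i^*vb_i\geq\lambda^2x,\qquad L'L'^*=\E\Big(\sum_ib_ib_i^*\Big)\otimes1_2\leq1.
\]
Let $\chi(t)=0$ for $t\leq\delta$ and $\chi(t)=1-\delta/t$ for $t\geq\delta$. For $\eta>0$ put
\[
a'=a\chi(a^*a)+\eta y^{1/2}c.
\]
Then $\|a'-a\|\leq\sqrt\delta+\eta\|c\|$. We have $y^{1/2}a\chi(a^*a)=a(\psi^{1/2}\chi)(a^*a)=0$, and therefore
\[
a'^*a'=a^*a\,\chi(a^*a)^2+\eta^2c^*yc.
\]
Suppose that this element is not invertible. Then a state of $\mathcal B$ vanishes on both summands. Let $\xi$ be its GNS vector. The spectral measure of $a^*a$ at $\xi$ is supported in $[0,\delta]$, so $\langle x\xi,\xi\rangle=1$. Also $y^{1/2}c\xi=0$. This yields the contradiction
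\[
\lambda\leq\|y^{1/2}L\xi\|=\|y^{1/2}L'\xi\|\leq1.
\]
Thus $a'^*a'$ is invertible. If $a'$ is represented by a sequence in $M_{2,1}(A)$, almost all terms are left invertible. Choosing first $\delta$ and then $\eta$ small finishes the proof.
\end{proof}

To verify (ii) for $\cA$ we need invariant measures on a torus. Much more is known about invariant sets of toral automorphisms, see \cite{GS}, but our case has a short proof.

\begin{lemma}\label{measure}
Every non-empty closed $\cA$-invariant subset $Y$ of the dual torus $\widehat{V_0}$ carries an $\cA$-invariant probability measure.
\end{lemma}
\begin{proof}
By the end of Section 2, the image of $\cA$ in $\GL(V_0)$ is generated by a finite group $W$ of signed permutations and a finite set $\mathcal S$ of elements $u$ with $(u-1)^2=0$. We may assume that $\mathcal S$ is closed under conjugation by $W$. It suffices to find a $\langle\mathcal S\rangle$-invariant measure, since we can then average over $W$.

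Let $S$ be a subtorus of maximal dimension, possibly trivial, such that $Y$ contains a coset $x+S$. We claim that $uS=S$ for $u\in\mathcal S$. If not, the tori $u^jS$ are pairwise distinct, because $u^j=1+j(u-1)$ on the Lie algebra. Along a subsequence, $u^jx$ converges to a point $x'$ and $u^jS$ converges in the Hausdorff metric to a subtorus $S'$. Then $x'+S'\subseteq Y$. As $\widehat{V_0}/S'$ has no small subgroups, $S'$ contains almost all tori of the subsequence. Thus $\dim S'>\dim S$, a contradiction.

The cosets of $S$ contained in $Y$ form a closed $\langle\mathcal S\rangle$-invariant subset of $\widehat{V_0}/S$, which contains no coset of a non-trivial subtorus. For $u\in\mathcal S$ it contains all points $u^j\bar x=\bar x+j(u-1)\bar x$, where $\bar x=x+S$. So $(u-1)\bar x$ has finite order. If $N$ is a common multiple of these orders, then the $\langle\mathcal S\rangle$-orbit of $\bar x$ lies in one coset of the $N$-torsion subgroup, and hence is finite. The Haar measures on the corresponding cosets of $S$ add up to an invariant measure on $Y$.
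\end{proof}

\begin{lemma}\label{traces}
If $Q\neq1$, then every proper closed ideal $I$ of $\Cr(\cA)$ is annihilated by a tracial state.
\end{lemma}
\begin{proof}
The set $\E_R(I)$ is an $\cA$-invariant ideal of $\Cr(R)$. If $\E_R(a)=1$ for some $a\in I$, then Proposition \ref{pair} and Lemma \ref{average}, applied to $a-1$, give $1\in I$. So the closure $J$ of $\E_R(I)$ is a proper ideal. The zero set of $J\cap C(\widehat{V_0})$ is non-empty and invariant, and by Lemma \ref{measure} it carries an invariant probability measure $\mu$. Extend $\mu$ to a state $\omega$ of $\Cr(R)$ which vanishes on $J$.

By invariance, $\tau=\mu\circ\E_{V_0}$ is a tracial state on $\Cr(\cA)$. Let $d=[R:V_0]$. On $\Cr(R)$ the map $\E_{V_0}$ takes the block diagonal part with respect to the $d$ cosets of $V_0$. Hence $\E_{V_0}(b)\geq b/d$ for positive $b\in\Cr(R)$. For a positive contraction $e\in I$ we get
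\[
\tau(1-e)=\omega\big(\E_{V_0}(1-\E_R(e))\big)\geq\omega(1-\E_R(e))/d=1/d.
\]
If $(e_\alpha)$ is an approximate unit of $I$, then $a\mapsto\lim\tau(a(1-e_\alpha))$ is therefore a non-zero positive trace which vanishes on $I$.
\end{proof}

\begin{proposition}\label{upper}
We have $\sr(\Cr(\cA))\leq2$.
\end{proposition}
\begin{proof}
If $Q\neq1$, it remains to verify (i) of Theorem \ref{general}.

Suppose that $B\neq1$, and let $C$ be the kernel of $\cA\to\Aut(B)$. An element $\varphi\in C$ preserves $G_\Delta\times B$, which is the centralizer of $\Rad(G_\Gamma)$. So $\varphi(b)b^{-1}$ is central for $b\in B$, and $\varphi$ commutes with conjugation by $b$. The pair $(\Aut(B),\Inn(B))$ is a ping-pong pair by Proposition \ref{pair} for $n=0$.

Suppose that $B=1$ and $n\geq2$, and let $C=R$. By \eqref{structure}, the subgroup $\GL_n(\Z)$ of $\cA$ acts trivially on $R/F$. As $F$ is finite and $R$ is finitely generated, a finite index subgroup of $\GL_n(\Z)$ centralizes $R$. Again Proposition \ref{pair} applies.

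Finally let $Q=1$, so that $V_0\cong\Z^k$ has finite index in $\cA$. Brown's formula \cite[Thm.~3.9]{Brown} for algebras with only finite-dimensional irreducible representations gives
\[
\sr(\Cr(\cA))=\sup_p\lceil(2p-1+d_p)/2p\rceil,
\]
where $d_p$ is the local dimension of the space of $p$-dimensional irreducible representations. Restriction to $V_0$ maps this space continuously, with finite fibers, to the set of $W_k$-orbits in $\T^k$ with at most $p$ points. A point of such an orbit has at most $\log_2p$ coordinates different from $\pm1$. Maps with finite fibers do not lower the dimension of compact metric spaces. So $d_p\leq\log_2p$, and the supremum is at most $2$.
\end{proof}

\section{The lower bound for the stable rank}

In this section we exclude stable rank one for $h\geq2$. We use the following standard facts \cite{Rieffel,LR}. Stable rank one is invariant under passing between $A$ and $M_p(A)$. For a closed ideal $I$ of $A$,
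\begin{equation}\label{extension}
\sr(A)=1\iff\sr(I)=\sr(A/I)=1\text{ and }K_1(A)\to K_1(A/I)\text{ is surjective}.
\end{equation}
Further, $\Cr(G/N)$ is a quotient of $\Cr(G)$ if $N$ is amenable.

We also need that $\Aut(B)$ is exact. The group $B$ is virtually compact special \cite[Thm.~3]{Kim}, and the outer automorphism group of such a group is exact \cite{Fio}. For right-angled Artin groups this is due to \cite{BGH}. Linear groups are exact, and exactness passes to subgroups and extensions \cite[Ch.~5]{BO}. So $\Aut(B)$ is exact, and so are $H$ and $Q$.

For a countable group $G$ let $\mu_G\colon K_1^G(\underline EG)\to K_1(\Cr(G))$ be the assembly map. We recall three results. The Baum--Connes conjecture is not assumed.
\begin{enumerate}
\item[(K1)] If $G$ is exact, it has an amenable affine action on a compact convex metrizable space $P$. For every such action, the composite of $\mu_G$ with the map $j_*\colon K_1(\Cr(G))\to K_1(C(P)\rtimes_rG)$ is an isomorphism \cite[\S3]{Higson}.
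\item[(K2)] The assembly map is natural for a quotient map $\pi\colon G\to\bar G$ with amenable kernel $N$. The map $\pi_*\colon K_1^G(\underline EG)\to K_1^{\bar G}(\underline E\bar G)$ factors through the map induced by $N\backslash\underline EG\to\underline E\bar G$, see \cite[Part II]{MiV}.
\item[(K3)] For proper $G$-CW complexes $Y$ there is an isomorphism, natural in $Y$,
\[
K_1^G(Y)\otimes\C\cong\bigoplus_{(s)}\ \bigoplus_{i\text{ odd}}H_i(Z_G(s)\backslash Y^s;\C),
\]
where $(s)$ runs through the conjugacy classes of elements of finite order \cite{Lueck}. For $Y=\underline EG$ the summands are $H_i(Z_G(s);\C)$.
\end{enumerate}

\begin{proposition}\label{obstruction}
Let $N$ be an amenable normal subgroup of a countable group $G$ such that $\bar G=G/N$ is exact. Suppose that $s\in\bar G$ has finite order, that all preimages of $s$ have infinite order, and that there is a non-zero homomorphism $Z_{\bar G}(s)\to\Z$. Then $\sr(\Cr(G))\geq2$.
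\end{proposition}
\begin{proof}
Suppose that $\sr(\Cr(G))=1$. Choose $P$ for $\bar G$ as in (K1). Since $N$ is amenable, $G$ also acts amenably on $P$, and $\pi$ induces a map between the two crossed products. Let $\beta\in K_1^{\bar G}(\underline E\bar G)$. By \eqref{extension} we can write $\mu_{\bar G}(\beta)=\pi_*(\xi)$ with $\xi\in K_1(\Cr(G))$. By (K1) there is $\alpha$ with $j_*\mu_G(\alpha)=j_*(\xi)$. Then
\[
j_*\mu_{\bar G}(\pi_*\alpha)=\pi_*j_*\mu_G(\alpha)=\pi_*j_*(\xi)=j_*\mu_{\bar G}(\beta),
\]
and hence $\pi_*\alpha=\beta$. By (K2), the map $K_1^{\bar G}(Y)\to K_1^{\bar G}(\underline E\bar G)$ is surjective for $Y=N\backslash\underline EG$.

The stabilizers of points of $Y$ are images of finite subgroups of $G$, so $Y^s=\varnothing$. By (K3), surjectivity forces $H_1(Z_{\bar G}(s);\C)=0$. This contradicts the hypothesis.
\end{proof}

The homomorphism to $\Z$ will come from a congruence subgroup of $\GL_2(\Z)$.

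\begin{lemma}\label{farey}
Let $\Theta\subseteq\GL_2(\Z)$ be the stabilizer of $v=(7,5)^{\mathsf T}\in(\Z/35\Z)^2$, and let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $u^7\in\Theta$, and there is a homomorphism $c\colon\Theta\to\Z$ with $c(u^7)=1$.
\end{lemma}
\begin{proof}
Clearly $u^7v=v$. Consider the action of $\GL_2(\Z)$ on the tree dual to the Farey tessellation. A basis $(p,q)$ of $\Z^2$ defines the oriented edge from the triangle $\{p,q,p-q\}$ to the triangle $\{p,q,p+q\}$, where vectors are taken up to sign. This identifies oriented edges with bases modulo $(p,q)\sim(q,p)\sim(-p,-q)$. The reverse edge is $(p,-q)$.

Define $\theta\colon(\Z/35\Z)^2\to\Z$ by $\theta(7\epsilon,5\epsilon')=\theta(5\epsilon',7\epsilon)=\epsilon\epsilon'$ for $\epsilon,\epsilon'=\pm1$, and by zero elsewhere. Give the edge $(p,q)$ the weight $\theta(x,y)$, where $v=xp+yq$. The weight is well defined, is $\Theta$-invariant, and changes sign when the edge is reversed. So for a vertex $o$, the total weight $c(g)$ of the path from $o$ to $go$ defines a homomorphism on $\Theta$.

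Take $o=\{e_1,e_2,e_1-e_2\}$. The path to $u^7o$ consists of the edges $(e_1,e_2+je_1)$ for $0\leq j\leq6$. Their weights are $\theta(7-5j,5)$, which is $1$ for $j=0$ and $0$ for the other values of $j$.
\end{proof}

\begin{proposition}\label{lower}
If $h\geq2$, then $\sr(\Cr(\cA))\geq2$.
\end{proposition}
\begin{proof}
\emph{Case 1: $H$ acts on $V$ through a finite group $H/H_0$, where $H_0$ is the kernel of the action.}
The torus $\widehat V$ has dimension at least two and has a point with stabilizer $H_0$. Choose a small closed $2$-disc $Y$ near this point whose translates under $H/H_0$ are pairwise disjoint. Put $A=\Cr(H_0)$. Then $C(HY)\rtimes_rH$ is a quotient of $\Cr(\cA)$ and is a matrix algebra over $C(Y,A)$. The cokernel of $K_1(C(Y,A))\to K_1(C(\partial Y,A))$ is $K_0(A)$, which is non-zero because $A$ has a tracial state. The claim follows from \eqref{extension}.

\emph{Case 2: the image of $H$ in $\GL(V)$ is infinite.}
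Then $n,m\geq1$. Put $H'=\GL_n(\Z)\times\Aut(B)$ and $G=M\rtimes H'$. This is a quotient of $\cA$ with amenable kernel. So it suffices to apply Proposition \ref{obstruction} to $G$ and the exact group $\bar G=(M/35M)\rtimes H'$.

We choose $I\subseteq\{1,\dots,n\}$, a set $J$ of vertices of $B$ of infinite order, and $t\in H'$. If $n\geq2$, let $I=\{1,2\}$, let $J$ consist of one vertex, and let $t=u\oplus I_{n-2}$. If $n=1$, the description of the generators in Section 2 shows that there is a transvection $t\colon w\mapsto ww'$ with $w$ and $w'$ of infinite order. We then put $I=\{1\}$ and $J=\{w,w'\}$.

Let $g=(g_1,g_2)\in H'$, where $g_1$ changes the signs of the coordinates outside $I$, and $g_2$ inverts the vertices of infinite order outside $J$ and fixes all other vertices. Then $g^2=1$, and $t$ commutes with $g$. The centralizer $Z_{H'}(g)$ preserves the eigenspace decompositions $\Z^n=(\Z^n)^+\oplus(\Z^n)^-$ of $g_1$ and $X=X^+\oplus X^-$ of $g_2$. Hence
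\[
M_1=(\Z^n)^+\otimes X^+\cong\Z^2
\]
is a direct summand of the $Z_{H'}(g)$-module $M$. On $M_1$ the element $g$ acts trivially, and $t$ acts as $u$ in a suitable basis. In this basis let $v=(7,5)^{\mathsf T}\in M_1/35M_1$, and put $s=(v,g)\in\bar G$.

We have $s^{70}=1$. If $(\tilde v,g)$ is a preimage of $s$, then the $M_1$-component $\tilde v_1$ of $\tilde v$ is non-zero. The $j$-th power of $(\tilde v,g)$ has $M_1$-component $j\tilde v_1$, so this preimage has infinite order.

If $(x,f)\in\bar G$ commutes with $s$, then $f\in Z_{H'}(g)$ and $x+fv=v+gx$. The $M_1$-component of this equation is $fv=v$. Therefore $(x,f)\mapsto f|_{M_1}$ is a homomorphism $Z_{\bar G}(s)\to\Theta$. The element $(0,t^7)$ commutes with $s$ and is mapped to $u^7$. Composing with $c$ from Lemma \ref{farey} gives a non-zero homomorphism $Z_{\bar G}(s)\to\Z$.
\end{proof}

\section{Proof of Theorem D}

Part (i) is contained in Corollary \ref{srone}, and part (ii) follows from Propositions \ref{upper} and \ref{lower}. This already proves Corollary E.

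\begin{proof}[Proof of Theorem D(iii)]
Now $V\cong\Z$, and $R$ contains an element which inverts $V$. Since $z\in R$, a power of $z$ maps to a non-zero element of $V$. So $\cA$ acts on $\langle z\rangle$ and on $V$ by the same sign. It follows that $\cA^+$ has index two, that it maps onto $Q$, and that $V$ is a direct factor of $\cA^+/F$. In particular there is a homomorphism $\rho\colon\cA^+\to\R$ with $\rho(z)=1$.

Put $A_0=\Cr(\cA^+/\langle z\rangle)$. It has stable rank one by Corollary \ref{srone}. We claim that every closed ideal $J$ of $A_0$ is a direct summand. This is clear if $Q=1$. Otherwise let $R_0$ be the finite kernel of $\cA^+/\langle z\rangle\to Q$. Its centralizer has finite index, so Proposition \ref{pair} and Lemma \ref{average} give $\E_{R_0}(J)\subseteq J$. The unit $e$ of $J\cap\C[R_0]$ is central in $A_0$. For $a\in J$ we get $\E_{R_0}((1-e)a^*a)=0$, and so $J=eA_0$.

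By \cite[Thm.~1.3]{ABPP}, for an algebra $A_0$ of stable rank one, $C([0,1],A_0)$ has stable rank one if and only if all closed ideals of $A_0$ have trivial $K_1$. In our case this reads
\begin{equation}\label{interval}
\sr(C([0,1],A_0))=1\iff K_1(A_0)=0.
\end{equation}

Let $I$ be the closed ideal of $\Cr(\cA)$ generated by $z^2-1$. The groups $\cA/\langle z^2\rangle$ and $\cA^+/\langle z\rangle$ are exact, being extensions of $Q$ with finite kernel. Hence $\Cr(\cA)/I=\Cr(\cA/\langle z^2\rangle)$, which has stable rank one by Corollary \ref{srone}. In the same way, the central unitary $z$ makes $\Cr(\cA^+)$ a $C(\T)$-algebra whose fiber at $1$ is $A_0$. The automorphisms $g\mapsto e^{it\rho(g)}g$ rotate the base, and so they trivialize this $C(\T)$-algebra over every proper arc. An element of $\cA-\cA^+$ interchanges the two components of $\T-\{\pm1\}$. Therefore
\[
I\cong M_2\big(C_0((0,1),A_0)\big),\qquad K_0(I)\cong K_1(A_0).
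\]

If $K_1(A_0)=0$, then $\sr(I)=1$ by \eqref{interval}, and the index map $K_1(\Cr(\cA)/I)\to K_0(I)$ vanishes. So $\sr(\Cr(\cA))=1$ by \eqref{extension}. If $K_1(A_0)\neq0$, then $I$ has a quotient isomorphic to $M_2(C([0,1],A_0))$, whose stable rank is not one. By Proposition \ref{upper} we obtain $\sr(\Cr(\cA))=2$.
\end{proof}

\begin{remark}
Both alternatives in Theorem D(iii) occur. For $G_\Gamma=\Z^n\times D$ we have $h=1$ and $\cA\cong\GL_n(\Z)\times D$, and we may take $A_0=\Cr(\GL_n(\Z))$. For $n\leq1$ this algebra is finite-dimensional, so the stable rank of $\Cr(\cA)$ is one. For large $n$ we have $H_5(\GL_n(\Z);\C)\neq0$ by \cite{Borel}. Then $K_1(A_0)\neq0$ by (K1) and (K3), and the stable rank is two.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABPP} R. Antoine, J. Bosa, F. Perera, H. Petzka, \emph{Geometric structure of dimension functions of certain continuous fields}, J. Funct. Anal. 266 (2014); arXiv:1305.7495.
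\bibitem{Bell} J. Bell, \emph{Virtual $C^\ast$-selflessness}, arXiv:2612.03516.
\bibitem{BGH} M. Bestvina, V. Guirardel, C. Horbez, \emph{Boundary amenability of $\Out(F_N)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{Borel} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974).
\bibitem{Brown} L. G. Brown, \emph{On higher real and stable ranks for CCR $C^\ast$-algebras}, Trans. Amer. Math. Soc. 368 (2016); arXiv:0708.3072.
\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^\ast$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem{BK} R. S. Bryder, M. Kennedy, \emph{Reduced twisted crossed products over $C^\ast$-simple groups}, Int. Math. Res. Not. (2018).
\bibitem{CG} L. J. Corredor, M. A. Gutierrez, \emph{A generating set for the automorphism group of a graph product of abelian groups}, Internat. J. Algebra Comput. 22 (2012).
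\bibitem{CP} J. Cuntz, G. K. Pedersen, \emph{Equivalence and traces on $C^\ast$-algebras}, J. Funct. Anal. 33 (1979).
\bibitem{Fio} E. Fioravanti, \emph{Growth of automorphisms of virtually special groups}, arXiv:2501.12321.
\bibitem{FKOP} F. Flores, M. Klisse, M. \'O Cobhthaigh, M. Pagliero, \emph{Pureness and stable rank one for reduced twisted group $C^\ast$-algebras of certain group extensions}, arXiv:2601.19758.
\bibitem{FPV} R. Flores, S. Pooya, A. Valette, \emph{K-homology and K-theory for the lamplighter groups of finite groups}, arXiv:1610.02798.
\bibitem{GJKPR} D. Gao, M. Junge, S. Kunnawalkam Elayavalli, G. Patchell, L. Robert, \emph{Selfless $C^\ast$-correspondences, operator valued $C^\ast$-probability spaces and completely positive maps}, arXiv:2607.20361.
\bibitem{Genevois} A. Genevois, \emph{Automorphisms of graph products of groups and acylindrical hyperbolicity}, arXiv:1807.00622.
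\bibitem{GO} M. Gerasimova, D. Osin, \emph{On invertible elements in reduced $C^\ast$-algebras of acylindrically hyperbolic groups}, J. Funct. Anal. 279 (2020).
\bibitem{GR} M. Gould, L. Robert, \emph{Regularity and selfless cp maps}, arXiv:2610.34000.
\bibitem{GS} Y. Guivarc'h, A. N. Starkov, \emph{Orbits of linear group actions, random walks on homogeneous spaces and toral automorphisms}, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem{Higson} N. Higson, \emph{Bivariant $K$-theory and the Novikov conjecture}, Geom. Funct. Anal. 10 (2000).
\bibitem{Hull} M. Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016).
\bibitem{KMV} D. Keppeler, P. M\"oller, O. Varghese, \emph{Automatic continuity for groups whose torsion subgroups are small}, arXiv:2106.12547.
\bibitem{Kim} S.-h. Kim, \emph{Surface subgroups of graph products of groups}, arXiv:1205.3090.
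\bibitem{LR} H. Lin, M. R\o rdam, \emph{Extensions of inductive limits of circle algebras}, J. London Math. Soc. 51 (1995).
\bibitem{Lueck} W. L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. 543 (2002).
\bibitem{MiV} G. Mislin, A. Valette, \emph{Proper group actions and the Baum--Connes conjecture}, Birkh\"auser, 2003.
\bibitem{MV} P. M\"oller, O. Varghese, \emph{On normal subgroups in automorphism groups}, arXiv:2208.05677.
\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{Ozawa} N. Ozawa, \emph{Proximality and selflessness for group $C^\ast$-algebras}, arXiv:2508.07938.
\bibitem{Rieffel} M. A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^\ast$-algebras}, Proc. London Math. Soc. 46 (1983).
\bibitem{Vig} I. Vigdorovich, \emph{Selfless reduced $C^\ast$-algebras of linear groups}, arXiv:2602.10616.
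\end{thebibliography}

\end{document}
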